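\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\id{\operatorname{id}}
\newcommand\diag{\operatorname{diag}}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\K{\mathcal K}
\newcommand\KL{\mathcal{KL}}
\newcommand\Ki{\mathcal K_\infty}
\newcommand\V{\mathcal V}
\newcommand\nrm[1]{\|#1\|_\infty}
\renewcommand\theenumi{\roman{enumi}}
\renewcommand\labelenumi{(\theenumi)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{An Elementary Proof of the Relaxed ISS Small-Gain Theorems
for Discrete-Time Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

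\begin{document}
\maketitle

\begin{abstract}
A short and self-contained proof is given of the relaxed small-gain theorems
of Geiselhart and Wirth, which establish input-to-state stability (ISS) of
discrete-time networks whose subsystems may be unstable. The path of decay on
which these theorems rest is obtained by eliminating one subsystem at a time.
Resampling this path yields a finite-step Lyapunov function with a linear
decay rate, and the ISS estimate then follows by iteration. The maximization
form, the summation form and the characterization of exponential ISS are all
proved under the original hypotheses.
\end{abstract}

\begingroup
\small\textbf{Keywords:}
input-to-state stability, small-gain conditions, finite-step Lyapunov
functions, $\Omega$-paths, Fourier--Motzkin elimination
\endgroup

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

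Small-gain theorems deduce the stability of a network from bounds on the
influence that its components exert on one another. For input-to-state
stability (ISS) \cite{Son89}, such theorems were proved for two subsystems in
\cite{JTP94,JMW96}, for general networks in \cite{DRW07,DRW10}, and in
discrete time in \cite{JW01,LHJ12}. These results start from subsystems that
are ISS.

Geiselhart and Wirth \cite{GW} removed this requirement. Building on the
finite-step idea of \cite{AP98}, they impose gain estimates only after $M$
steps of the coupled dynamics. Their main results
\cite[Theorems~5.1 and~5.4]{GW} treat inputs that enter by maximization and by
summation. Each asserts that an $\Omega$-path exists, that a function built
from it is a dissipative finite-step ISS Lyapunov function provided a
compatibility condition holds, and that the network is then ISS. For
exponential ISS the small-gain conditions are also necessary
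\cite[Theorem~5.9]{GW}.

The known proofs have two substantial parts. The first is the existence of the
path. In \cite{GW} it is quoted from \cite[Theorem~5.2]{DRW10}, which rests on
a topological study of the set where the gain map $\Gamma$ decays. The most
elementary alternative known to us is the closure formula
$\sigma(r)=\max_{0\le k<N}\Gamma^k(r,\dots,r)$ of \cite{KJ11}, see also
\cite{Ruf17}. It is justified by translating the small-gain condition into a
condition on cycles and then deleting cycles from walks, and it gives only
$\Gamma\circ\sigma\le\sigma$. For strict decay one must first enlarge the
gains while keeping all cycles contracting, cf.\ \cite{LHJ12}, and the
Lipschitz regularity of the path needs a further approximation.

The second part is the passage from the Lyapunov function to ISS. In
\cite[Theorem~4.1]{GW} it uses an invariant sublevel set, entrance times and a
comparison lemma. Noroozi et al.\ \cite{NGGRW} later worked with max-form
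Lyapunov functions and showed, for continuous data and maximization, that the
plain small-gain condition suffices for ISS. Their proof takes the path from
\cite[Theorem~5.5]{Ruf10}, rescales as in \cite[Lemma~2.8]{JW02}, and then
follows \cite[Theorem~4.1]{GW}.

We replace both parts by direct arguments.
\begin{enumerate}
\item A single induction on the number of subsystems leads from the small-gain
condition to a path of strict decay (Lemma~\ref{lem:elim}). It needs no cycle
condition, no enlargement of gains and no topological argument.
\item Linear interpolation between suitable points of this path gives a path
$\tau$ with $\Gamma(\tau(r))\le\tau(r/2)$ (Lemma~\ref{lem:half}). This one
step provides the regularity of the path, the dissipative form of the Lyapunov
function and a geometric rate. The ISS estimate can then be written down
(Proposition~\ref{prop:iss}).
\end{enumerate}
The summation case is reduced to the maximization case by one scalar
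inequality. No result from the literature is used in the proofs.

Several ideas are borrowed. The induction is Fourier--Motzkin elimination
\cite[\S12.2]{Sch86}, carried out with comparison functions as unknowns.
Choosing a scaling function strictly between two gains is the device of
\cite{JMW96} for two subsystems. Reducing the number of nodes is also familiar
in small-gain theory: it is used for trajectory estimates in \cite{JW08}, and
\cite[Example~3]{JL26} merges subsystems by repeated use of the theorem for
two. Closest to Lemma~\ref{lem:elim} is the work of Dashkovskiy and Kosmykov
\cite{DK}, who aggregate three special kinds of subgraphs and lift non-strict
paths from the reduced network. Here an arbitrary node is eliminated and
strictness is preserved, which turns the reduction into an existence proof.
Lemma~\ref{lem:half} is a variant of the classical solution of Schr\"oder's
equation along orbits; for linear rates of ISS Lyapunov functions see
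\cite{GK14}. The max-form estimates are those of \cite{NGGRW}.

The paper is arranged as follows. Section~\ref{sec:prel} fixes notation and
constructs the paths. Section~\ref{sec:prob} describes the class of systems,
and Section~\ref{sec:lyap} derives ISS from a finite-step estimate. The
small-gain theorems are proved in Section~\ref{sec:sgt}.
Section~\ref{sec:example} carries out the elimination in an example.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prel}

\subsection{Notation and conventions}

We write $\N=\{0,1,\dots\}$ and $\R_+=[0,\infty)$. For vectors, $\le$, $<$ and
$\max$ are understood in every component, and $v\not\ge w$ means that
$v_i<w_i$ for some $i$. Each Euclidean space carries a fixed norm $|\cdot|$,
and $\nrm{u}=\sup_k|u(k)|$ for a sequence $u$. Given a splitting
$\R^n=\R^{n_1}\times\dots\times\R^{n_N}$, we fix $c\ge1$ such that
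\begin{equation}\label{eq:norm}
c^{-1}|\xi|\le\max_i|\xi_i|\le c|\xi|
\qquad\text{for all }\xi=(\xi_1,\dots,\xi_N).
\end{equation}

\subsection{Comparison functions and gain maps}

The classes $\K$, $\Ki$ and $\KL$ have their usual meaning. A function
$\R_+\to\R_+$ is \emph{positive definite} if it is continuous and vanishes
exactly at $0$. For functions on $\R_+$, $\alpha<\beta$ means
$\alpha(r)<\beta(r)$ for all $r>0$, and powers denote iterates. The class
$\Ki$ is closed under composition, inversion, finite maxima and minima, and
positive linear combinations, and these operations preserve linearity.

For $\delta\in\Ki$ and $a,b\ge0$, distinguishing whether $b\le\delta(a)$ or
not gives the weak triangle inequality of \cite{JTP94},
\begin{equation}\label{eq:absorb}
a+b\le\max\{(\id+\delta)(a),\ (\id+\delta^{-1})(b)\}.
\end{equation}

A \emph{gain map} is a map $\Gamma:\R^N_+\to\R^N_+$ of the form
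\[
[\Gamma(s)]_i=\max_{1\le j\le N}\gamma_{ij}(s_j),\qquad
\gamma_{ij}\in\Ki\cup\{0\}.
\]
It is monotone, and it is denoted by $\Gamma_\oplus$ in \cite{GW}. For
$d_i\in\Ki$, the operator $D=\diag(d_i)$ acts by $[D(s)]_i=d_i(s_i)$. Then
$D\circ\Gamma$ and $\Gamma\circ D$ are again gain maps, with gains
$d_i\circ\gamma_{ij}$ and $\gamma_{ij}\circ d_j$.

\subsection{Small-gain conditions and $\Omega$-paths}\label{subsec:paths}

\begin{definition}
A gain map satisfies the \emph{small-gain condition}, written
$\Gamma\not\ge\id$, if $\Gamma(s)\not\ge s$ for every nonzero $s\in\R^N_+$.
A \emph{decay path} for $\Gamma$ is a $\sigma\in\Ki^N$ with
$\Gamma(\sigma(r))<\sigma(r)$ for all $r>0$, that is,
\begin{equation}\label{eq:path}
\gamma_{ij}\circ\sigma_j<\sigma_i\qquad\text{for all }i,j.
\end{equation}
It is an \emph{$\Omega$-path} if, in addition, all $\sigma_i$ and
$\sigma_i^{-1}$ are locally Lipschitz on $(0,\infty)$.
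\end{definition}

The last requirement is equivalent to the regularity conditions of
\cite[Definition~5.1]{DRW10}. The following lemma is the core of the paper.

\begin{lemma}\label{lem:elim}
If $\Gamma\not\ge\id$, then $\Gamma$ has a decay path. If all gains are
linear, the path can be chosen linear.
\end{lemma}

\begin{proof}
Testing $\Gamma\not\ge\id$ on the coordinate axes gives $\gamma_{ii}<\id$, so
\eqref{eq:path} is automatic for $i=j$. For $N=1$ take $\sigma_1=\id$.

Let $N>1$. From now on $i$ and $j$ range over $\{1,\dots,N-1\}$. Let $\Gamma'$
be the gain map on $\R_+^{N-1}$ with gains
\[
\gamma'_{ij}:=\max\{\gamma_{ij},\ \gamma_{iN}\circ\gamma_{Nj}\}.
\]
For $s\in\R_+^{N-1}$ and $t:=\max_j\gamma_{Nj}(s_j)$ we have
$\Gamma(s,t)\ge(\Gamma'(s),t)$. So $\Gamma'(s)\ge s$ implies
$\Gamma(s,t)\ge(s,t)$ and hence $s=0$. Thus $\Gamma'\not\ge\id$, and by
induction $\Gamma'$ has a decay path $(\sigma_1,\dots,\sigma_{N-1})$. With
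$a:=\max_j\gamma_{Nj}\circ\sigma_j\in\Ki\cup\{0\}$, this says that
\[
\gamma_{ij}\circ\sigma_j<\sigma_i\qquad\text{and}\qquad
\gamma_{iN}\circ a<\sigma_i .
\]
Let $b\in\Ki$ be the minimum of $a+\id$ and of the functions
$\gamma_{iN}^{-1}\circ\sigma_i$ with $\gamma_{iN}\ne0$. Then $a<b$, so
$\sigma_N:=\frac12(a+b)\in\Ki$ satisfies $a<\sigma_N<b$. The first of these
inequalities gives $\gamma_{Nj}\circ\sigma_j<\sigma_N$, and the second gives
$\gamma_{iN}\circ\sigma_N<\sigma_i$. This proves \eqref{eq:path}. Every step
preserves linearity.
\end{proof}

\begin{lemma}\label{lem:half}
If $\Gamma\not\ge\id$, then $\Gamma$ has an $\Omega$-path $\tau$ with
$\Gamma(\tau(r))\le\tau(r/2)$ for all $r\ge0$.
\end{lemma}

\begin{proof}
Take $\sigma$ from Lemma~\ref{lem:elim}, and let $\rho\in\Ki$ be the maximum
of $\frac12\id$ and all $\sigma_i^{-1}\circ\gamma_{ij}\circ\sigma_j$. Then
$\rho<\id$ and $\Gamma\circ\sigma\le\sigma\circ\rho$. Choose
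$1=r_0<r_1<\rho^{-1}(1)$ and extend this to a strictly increasing sequence
$(r_k)_{k\in\Z}$ by the rule $r_{k-1}=\rho(r_{k+1})$. Since $\rho$ has no
positive fixed point, $r_k\to0$ as $k\to-\infty$ and $r_k\to\infty$ as
$k\to\infty$.

Put $\tau(0):=0$ and $\tau(2^k):=\sigma(r_k)$, and interpolate linearly. Each
$\tau_i$ is of class $\Ki$, and on a compact subinterval of $(0,\infty)$ it
consists of finitely many affine pieces of positive slope. For
$2^k\le r\le2^{k+1}$,
\[
\Gamma(\tau(r))\le\Gamma(\sigma(r_{k+1}))\le\sigma(r_{k-1})
=\tau(2^{k-1})\le\tau(r/2)<\tau(r).\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Problem statement}\label{sec:prob}

The setting is that of \cite{GW}. Let $G:\R^n\times\R^m\to\R^n$, and let
$x(k,\xi,u)$ denote the solution of
\begin{equation}\label{eq:sys}
x(k+1)=G(x(k),u(k)),\qquad x(0)=\xi .
\end{equation}
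Estimates involving $\xi$ and $u$ are always meant for all $\xi\in\R^n$ and
all bounded inputs $u$. Neither $G$ nor the Lyapunov functions below need be
continuous. As in \cite{GW}, the following is assumed throughout.

\begin{assumption}\label{ass:K}
There are $\omega_1,\omega_2\in\K$ with
$|G(\xi,\mu)|\le\omega_1(|\xi|)+\omega_2(|\mu|)$ for all $\xi,\mu$.
\end{assumption}

\begin{definition}
System \eqref{eq:sys} is \emph{ISS} if, for some $\beta\in\KL$ and
$\gamma\in\K$,
\begin{equation}\label{eq:iss}
|x(k,\xi,u)|\le\beta(|\xi|,k)+\gamma(\nrm u),\qquad k\in\N .
\end{equation}
It is \emph{expISS} if this holds with $\beta(s,k)=C\kappa^ks$, where $C\ge1$
and $0\le\kappa<1$.
\end{definition}

A function $V:\R^n\to\R_+$ is \emph{proper and positive definite}, with
\emph{bounds} $\alpha_1,\alpha_2\in\Ki$, if
$\alpha_1(|\xi|)\le V(\xi)\le\alpha_2(|\xi|)$ for all $\xi$.

\begin{definition}
Such a function is a \emph{dissipative finite-step ISS Lyapunov function} if
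\begin{equation}\label{eq:diss}
V(x(M,\xi,u))\le\rho(V(\xi))+\eta(\nrm u)
\end{equation}
for some integer $M\ge1$, some $\eta\in\K$ and some positive definite $\rho$
with $\id-\rho\in\Ki$.
\end{definition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finite-Step ISS Lyapunov Theorems}\label{sec:lyap}

Because of Lemma~\ref{lem:half}, only linear decay rates have to be
considered.

\begin{proposition}\label{prop:iss}
Let $V$ be proper and positive definite with bounds $\alpha_1,\alpha_2$, and
suppose that
\begin{equation}\label{eq:lin}
V(x(M,\xi,u))\le\max\{\lambda V(\xi),\ \eta(\nrm u)\}
\end{equation}
for some $M\ge1$, $\lambda\in(0,1)$ and $\eta\in\K$. Then \eqref{eq:sys} is
ISS. If $\alpha_1$, $\alpha_2$ and $\omega_1$ are linear, it is expISS.
\end{proposition}

\begin{proof}
Write $x(k)=x(k,\xi,u)$, $\omega:=\id+\omega_1$ and
$R:=\max\{|\xi|,\omega_2(\nrm u)\}$. By Assumption~\ref{ass:K} we have
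$|x(j+1)|\le\omega_1(|x(j)|)+R$, so $|x(j)|\le\omega^j(R)$ by induction. Hence
$V(x(j))\le\varphi(R)$ for $0\le j<M$, where
$\varphi:=\alpha_2\circ\omega^M$.

Let $k=lM+j$ with $0\le j<M$. Shifting the input does not increase its norm,
so $l$ applications of \eqref{eq:lin} give
\[
V(x(k))\le\max\{\lambda^l\varphi(R),\ \eta(\nrm u)\}.
\]
As $\lambda^l\le\min\{1,\lambda^{k/M-1}\}$, estimate \eqref{eq:iss} holds with
\[
\beta(s,t):=\alpha_1^{-1}\bigl(\lambda^{t/M-1}\varphi(s)\bigr),\qquad
\gamma:=\alpha_1^{-1}\circ\max\{\varphi\circ\omega_2,\ \eta\}.
\]
In the linear case, $\beta(s,t)=C\kappa^ts$ with $\kappa=\lambda^{1/M}$ and
$C=\beta(1,0)\ge1$.
\end{proof}

The general Lyapunov theorem \cite[Theorem~4.1]{GW} is not needed below, but
it follows in a few lines.

\begin{corollary}
If \eqref{eq:sys} has a dissipative finite-step ISS Lyapunov function, then it
is ISS.
\end{corollary}

\begin{proof}
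Let \eqref{eq:diss} hold. Put $\alpha:=\id-\rho$ and
$\chi(s):=\frac12\bigl(s+\max_{0\le t\le s}\rho(t)\bigr)$, so that
$\chi\in\Ki$ and $\chi<\id$. For $v,w\ge0$, distinguishing whether
$2w\le\alpha(v)$ or not gives
\[
\rho(v)+w\le\max\{\chi(v),\ \alpha^{-1}(2w)+w\}.
\]
Lemma~\ref{lem:half} with $N=1$ provides $\tau\in\Ki$ with
$\tau^{-1}\circ\chi\circ\tau\le\frac12\id$. Hence $\tau^{-1}\circ V$ satisfies
an estimate \eqref{eq:lin} with $\lambda=\frac12$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relaxed ISS Small-Gain Theorems}\label{sec:sgt}

Now let \eqref{eq:sys} be a network of $N$ subsystems with states
$x_i\in\R^{n_i}$. We consider the following data: an integer $M\ge1$, proper
and positive definite functions $\V_i:\R^{n_i}\to\R_+$ with bounds
$\alpha_{1i},\alpha_{2i}$, a gain map $\Gamma$, and input gains
$\gamma_{iu}\in\K\cup\{0\}$. Write
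$\V(\xi):=(\V_1(\xi_1),\dots,\V_N(\xi_N))$ and
$\gamma_u:=(\gamma_{1u},\dots,\gamma_{Nu})$. The two finite-step hypotheses of
\cite{GW} are
\begin{align}
\V(x(M,\xi,u))&\le\max\{\Gamma(\V(\xi)),\ \gamma_u(\nrm u)\},\label{eq:max}\\
\V(x(M,\xi,u))&\le\Gamma(\V(\xi))+\gamma_u(\nrm u).\label{eq:sum}
\end{align}
Both concern the coupled system, so an isolated subsystem may be unstable.

\subsection{Dissipative ISS small-gain theorems}

As in \cite{DRW10}, a path $\tau\in\Ki^N$ defines the function
\[
V_\tau(\xi):=\max_i\tau_i^{-1}(\V_i(\xi_i)).
\]
Thus $V_\tau(\xi)\le r$ if and only if $\V(\xi)\le\tau(r)$. By
\eqref{eq:norm}, $V_\tau$ is proper and positive definite with bounds
\begin{equation}\label{eq:bounds}
\alpha_1(s)=\min_i\tau_i^{-1}(\alpha_{1i}(s/c)),\qquad
\alpha_2(s)=\max_i\tau_i^{-1}(\alpha_{2i}(cs)).
\end{equation}

\begin{lemma}\label{lem:decay}
Assume \eqref{eq:max}, and let $\tau\in\Ki^N$ and $\rho\in\Ki$ satisfy
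$\Gamma\circ\tau\le\tau\circ\rho$. Then, with
$\eta:=\id+\max_i\tau_i^{-1}\circ\gamma_{iu}\in\Ki$,
\[
V_\tau(x(M,\xi,u))\le\max\{\rho(V_\tau(\xi)),\ \eta(\nrm u)\}.
\]
If moreover $\id-\rho\in\Ki$, then $V_\tau$ is a dissipative finite-step ISS
Lyapunov function.
\end{lemma}

\begin{proof}
For $r:=V_\tau(\xi)$ we have
$\Gamma(\V(\xi))\le\Gamma(\tau(r))\le\tau(\rho(r))$, and also
$\gamma_u\le\tau\circ\eta$. So \eqref{eq:max} gives
$\V(x(M,\xi,u))\le\tau(\max\{\rho(r),\eta(\nrm u)\})$, which is the first
claim. Bounding the maximum by the sum gives \eqref{eq:diss}.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:max}
Assume \eqref{eq:max}. Let $D=\diag(d_i)$ with $d_i\in\Ki$ and $d_i\ge\id$,
and suppose that $\Gamma\circ D\not\ge\id$.
\begin{enumerate}
\item There is an $\Omega$-path $\tau$ for $\Gamma\circ D$ such that $V_\tau$
is a dissipative finite-step ISS Lyapunov function with $\rho=\frac12\id$, and
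system \eqref{eq:sys} is ISS.
\item Let $\sigma$ be any decay path for $\Gamma\circ D$ such that
\begin{equation}\label{eq:compat}
\sigma_i^{-1}\circ d_i^{-1}\circ\sigma_i=\id-\hat\alpha_i
\quad\text{with }\hat\alpha_i\in\Ki,\qquad i=1,\dots,N.
\end{equation}
Then $V(\xi):=\max_i(\sigma_i^{-1}\circ d_i^{-1})(\V_i(\xi_i))$ is a
dissipative finite-step ISS Lyapunov function.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Lemma~\ref{lem:half}, applied to $\Gamma\circ D$, gives an $\Omega$-path
$\tau$ for this map with
\[
\Gamma(\tau(r))\le\Gamma(D(\tau(r)))\le\tau(r/2).
\]
Apply Lemma~\ref{lem:decay} with $\rho=\frac12\id$, and then
Proposition~\ref{prop:iss}.

(ii) We have $V=V_\tau$ for $\tau:=D\circ\sigma$. Let
$\rho:=\max_i\tau_i^{-1}\circ\sigma_i\in\Ki$. Then
$\Gamma\circ\tau\le\sigma\le\tau\circ\rho$, and
$\id-\rho=\min_i\hat\alpha_i\in\Ki$ by \eqref{eq:compat}. Apply
Lemma~\ref{lem:decay}.
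\end{proof}

The summation form is a special case.

\begin{theorem}\label{thm:sum}
Assume \eqref{eq:sum}. Let $D=D_2\circ D_1$, where $D_j=\diag(d_{ij})$ and
$d_{ij}=\id+\delta_{ij}$ with $\delta_{i1}\in\Ki$ and
$\delta_{i2}\in\Ki\cup\{0\}$. Suppose that $D\circ\Gamma\not\ge\id$.
\begin{enumerate}
\item There is an $\Omega$-path $\tau$ for $D_1\circ\Gamma\circ D_2$ such that
$V_\tau$ is a dissipative finite-step ISS Lyapunov function with
$\rho=\frac12\id$, and system \eqref{eq:sys} is ISS.
\item Let $\sigma$ be any decay path for $D_1\circ\Gamma\circ D_2$ that
satisfies \eqref{eq:compat} with $d_{i2}$ in place of $d_i$. Then
$V(\xi):=\max_i(\sigma_i^{-1}\circ d_{i2}^{-1})(\V_i(\xi_i))$ is a dissipative
finite-step ISS Lyapunov function.
\end{enumerate}
\end{theorem}

\begin{proof}
Using \eqref{eq:absorb} with $\delta=\delta_{i1}$ in row $i$ turns
\eqref{eq:sum} into \eqref{eq:max}, with gain map $D_1\circ\Gamma$ and input
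gains $(\id+\delta_{i1}^{-1})\circ\gamma_{iu}$. If
$(D_1\circ\Gamma\circ D_2)(s)\ge s$, then $(D\circ\Gamma)(D_2(s))\ge D_2(s)$,
so $s=0$. Hence Theorem~\ref{thm:max} applies with $D_1\circ\Gamma$ and $D_2$
in place of $\Gamma$ and $D$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:max} contains \cite[Theorem~5.1]{GW}, where $d_i-\id$ is
required to be positive definite. Theorem~\ref{thm:sum} contains
\cite[Theorem~5.4]{GW}, where $\delta_{i2}\in\Ki$ is required. In both parts
(i), condition \eqref{eq:compat} is not needed, and the choices $D=\id$ and
$D_2=\id$, respectively, are allowed. For maximization and continuous data,
ISS under this weaker hypothesis is due to \cite{NGGRW}.
\end{remark}

\subsection{Necessity for expISS systems}

The next theorem comprises Corollaries~5.7 and~5.8 and Theorem~5.9 of
\cite{GW}. The necessity argument is essentially the one given there.

\begin{theorem}\label{thm:exp}
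The following are equivalent.
\begin{enumerate}
\item System \eqref{eq:sys} is expISS.
\item Assumption~\ref{ass:K} holds with linear $\omega_1$, and \eqref{eq:max}
holds for some data with linear bounds $\alpha_{1i},\alpha_{2i}$, linear gains
$\gamma_{ij}\in\Ki$ and $\Gamma\not\ge\id$.
\item The same holds with \eqref{eq:sum} in place of \eqref{eq:max}.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). By \eqref{eq:iss} with $k=1$ we may take
$\omega_1=C\id$ and $\omega_2=\gamma$. Let $\V_i(\xi_i):=|\xi_i|$, and choose
$M\ge1$ with $c^2C\kappa^M\le\frac14$. By \eqref{eq:norm},
\[
|x_i(M,\xi,u)|\le\tfrac14\max_j|\xi_j|+c\gamma(\nrm u)
\le\max\bigl\{\tfrac12\max_j|\xi_j|,\ 2c\gamma(\nrm u)\bigr\}.
\]
This is \eqref{eq:max} with all $\gamma_{ij}=\frac12\id$. This gain map halves
the largest component of any $s\neq0$, so $\Gamma\not\ge\id$.

(ii)$\Rightarrow$(iii). A maximum of nonnegative terms is at most their sum.

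(iii)$\Rightarrow$(i). Lemma~\ref{lem:elim} gives a linear decay path
$\sigma$. Now \eqref{eq:path} consists of finitely many strict inequalities
between slopes, so there are $\varepsilon>0$ and $\lambda\in(0,1)$ with
$(1+\varepsilon)\Gamma(\sigma(r))\le\sigma(\lambda r)$ for all $r\ge0$. By
\eqref{eq:absorb} with $\delta=\varepsilon\id$, estimate \eqref{eq:max} holds
with gain map $(1+\varepsilon)\Gamma$ and input gains
$(1+\varepsilon^{-1})\gamma_{iu}$. By Lemma~\ref{lem:decay}, $V_\sigma$
satisfies \eqref{eq:lin}. Its bounds \eqref{eq:bounds} are linear, so
Proposition~\ref{prop:iss} gives expISS.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Example}\label{sec:example}

The elimination can be done by hand. Suppose that a network of three
subsystems satisfies \eqref{eq:max}, and that its nonzero gains are
\[
\gamma_{13}(s)=s^2,\qquad\gamma_{21}(s)=\sqrt s,\qquad
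\gamma_{31}(s)=\tfrac12\sqrt s,\qquad\gamma_{32}(s)=\tfrac12s .
\]
Eliminating node $3$ leaves $\gamma'_{11}(s)=s/4$, $\gamma'_{12}(s)=s^2/4$ and
$\gamma'_{21}(s)=\sqrt s$. Eliminating node $2$ leaves the single gain $s/4$,
which is a contraction. Start with $\sigma_1(r)=r$. The constraints on the
other components are, in turn,
\[
\sqrt r<\sigma_2(r)<2\sqrt r,\qquad
\max\{\tfrac12\sqrt r,\ \tfrac12\sigma_2(r)\}<\sigma_3(r)<\sqrt r .
\]
Taking midpoints gives $\sigma(r)=(r,\frac32\sqrt r,\frac78\sqrt r)$, and
$\Gamma(\sigma(r))=(\frac{49}{64}r,\sqrt r,\frac34\sqrt r)
\le\sigma(\frac{49}{64}r)$. The rate is already linear, so no resampling is
needed. By Lemma~\ref{lem:decay},
\[
V_\sigma(\xi)=\max\bigl\{\V_1(\xi_1),\ \tfrac49\V_2(\xi_2)^2,\
\tfrac{64}{49}\V_3(\xi_3)^2\bigr\}
\]
satisfies \eqref{eq:lin} with $\lambda=\frac{49}{64}$, and the network is ISS.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
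\section{Conclusion}

The relaxed small-gain theorems of \cite{GW}, including the existence of
$\Omega$-paths, follow from an elimination of variables, a linear
interpolation and the iteration of a scalar inequality. The same arguments
cover the summation form and the exponential case. Lemmas~\ref{lem:elim}
and~\ref{lem:half} involve only the gain map, so they can be used wherever an
$\Omega$-path for finitely many max-type gains in $\Ki\cup\{0\}$ is required.

\end{document}
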